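\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cut}{Cut}

\title[Non-negative mixed curvature]{A short proof of the structure theorem for
K\"ahler manifolds with non-negative mixed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu, Lee and Zhu proved that the universal cover of a compact K\"ahler manifold
with non-negative mixed curvature is the product of a Euclidean space and of
projective manifolds that have $h^{2,0}=0$ and carry K\"ahler metrics of positive
scalar curvature. We give a short, elementary proof. The main observation is that
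the sum of the two Busemann functions of a line satisfies a uniformly elliptic
inequality, so that Hopf's maximum principle applies to it directly. The proof uses
no conformal deformation, holonomy classification, Ricci flow or birational geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a connected K\"ahler manifold. For a real unit vector $v$, let
$R_v=R(\cdot,v)v$ be the Jacobi operator and put $Z=(v-\sqrt{-1}Jv)/\sqrt2$. The
\emph{mixed curvature} of Chu--Lee--Tam \cite{CLT} is
\[
\cC(v)=\cC_{\alpha,\beta}(v)
=\alpha\Ric(v,v)+\beta\langle R_vJv,Jv\rangle
=\alpha\Ric(Z,\bar Z)+\beta R(Z,\bar Z,Z,\bar Z).
\]
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Chu--Lee--Zhu {\cite[Theorem 1.2]{CLZ}}]\label{main}
Let $(M,g)$ be a compact K\"ahler manifold with $\cC_{\alpha,\beta}\ge0$, where
$\alpha>0$, $\alpha+\beta>0$ and $\beta\ne0$. Then its universal cover splits
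holomorphically and isometrically as
\[
(\tilde M,\tilde g)\cong(\C^k,g_{\C^k})\times\prod_j(X_j,h_j),
\]
where each $X_j$ is compact, simply connected and projective, with
$h^{2,0}(X_j)=0$. Each $X_j$ carries a K\"ahler metric of positive scalar
curvature, and $K_{X_j}$ is not pseudo-effective.
\end{thm}

\subsection*{Previous work}
The model for Theorem~\ref{main} is the case $\Ric\geq0$, treated by
Cheeger--Gromoll \cite{CG} and Campana--Demailly--Peternell \cite{CDP}. We know of
two approaches to mixed curvature.

The original proof \cite{CLZ} rests on a splitting theorem. There the Laplacian
comparison is available only along lines, so one first has to construct a line
through every point. This is done by deforming $g$ conformally to non-K\"ahler
metrics, estimating the position of their minimizing geodesics, and taking a double
limit \cite[Proposition 4.2]{CLZ}. The compact factors are then treated with a second
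conformal deformation, Berger's classification of holonomy groups, and the
K\"ahler--Ricci flow.

Zhang and Zhang \cite{ZZ} later proved structure theorems for a wider class of
curvature conditions through the maximal rationally connected fibration. They use
Ou's uniruledness criterion, an integral inequality for singular metrics, and
H\"oring's results on foliations. Their method also gives rational connectedness,
which is not part of Theorem~\ref{main} and which we do not address. For the boundary
cases $\alpha=0$ and $\alpha+\beta=0$, see \cite{Ma} and \cite{ZZ,Wa}.

\subsection*{What is new}
The theorems in this paper are those of \cite{CLZ}. Our contribution is the proof,
which makes three simplifications.
\begin{enumerate}
\item The construction of lines, which is the heart of \cite{CLZ}, is not needed.
We replace the Laplacian by the operator
$\alpha\Delta f+\beta\nabla^2f(J\nabla f,J\nabla f)$, for which comparison holds
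along \emph{every} minimizing geodesic. Its coefficients are even in $\nabla f$. So
when the inequalities for the two Busemann functions are added, the error is bounded
by the gradient of their sum, and the maximum principle applies. This is inequality
\eqref{key}.
\item The same maximum principle shows that the top power of a holomorphic $2$-form
is parallel. Its kernel is then parallel too, and $h^{2,0}=0$ follows from
irreducibility alone, with no classification.
\item The curvature tensor vanishes wherever the scalar curvature does. As a
result, a linear equation can replace the K\"ahler--Ricci flow.
\end{enumerate}
Sections~\ref{s:max}--\ref{s:structure} prove Theorem~\ref{main}, and along the way
the splitting theorem of \cite{CLZ} for complete manifolds. The short
Section~\ref{s:quasi} recovers their vanishing theorem for quasi-positive curvature.

Several ideas are borrowed. Support functions for Busemann functions go back to
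Calabi \cite{Ca} and Eschenburg--Heintze \cite{EH}. The use of one-sided Hessian
bounds in a quasilinear maximum principle is due to Eschenburg \cite{Es} and
Andersson--Galloway--Howard \cite{AGH}. Treating the direction $J\gamma'$ separately
in comparison arguments appears in \cite{NZ,CLT}, and the vanishing of
$R_{\gamma'}$ along a line $\gamma$ is \cite[Proposition 3.1]{CLZ}. Passing to the
top power of a $2$-form is an idea of Ni--Zheng \cite{NZ}, which is combined with
Berger's averaging in \cite{Ta,CLZ}. We prove everything that we use from these
papers.

Besides the Riccati equation, the Bochner formula and the solvability of the Poisson
equation, the proof of Theorem~\ref{main} quotes two classical theorems.
\begin{itemize}
\item (de Rham; see \cite[Ch.~IX, \S8]{KN}.) A complete simply connected K\"ahler
manifold is holomorphically isometric to $\C^k\times\prod_jX_j$, where each $X_j$ is
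a complete, simply connected, non-flat K\"ahler manifold with irreducible holonomy.
The parallel vector fields span the tangent spaces of the factor $\C^k$.
\item (Kodaira \cite{Kod}.) A compact K\"ahler manifold with $h^{2,0}=0$ is
projective.
\end{itemize}

\section{Notation and the maximum principle}\label{s:max}

From now on $\alpha>0$ and $\alpha+\beta>0$. Manifolds are connected, complete and
K\"ahler, and geodesics have unit speed. We write $n$ for the complex dimension of
the manifold under discussion. Multiplying $(\alpha,\beta)$ by a positive number
changes no hypothesis, so in each proof we may assume $2n\alpha+\beta=1$. Put
$\lambda=\min\{\alpha,\alpha+\beta\}>0$.

We regard Hessians as symmetric endomorphisms of the real tangent space, with
operator norm $\|\cdot\|$. A symmetric endomorphism $A$ is \emph{admissible} if
$\lambda I\le A\le I$. A function $\psi$ \emph{touches} $u$ at $x$ if $\psi$ is
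smooth near $x$ and $u-\psi$ has a local minimum at $x$. The next lemma is Hopf's
strong maximum principle, with its usual proof.

\begin{lma}\label{hopf}
Let $u\ge0$ be a continuous function on $M$ that vanishes somewhere. Suppose that
each compact set $\Omega\subset M$ has a constant $\Lambda$ with the following
property: if $\psi$ touches $u$ at $x\in\Omega$ and $\|\nabla^2\psi(x)\|\le1$, then
\[
\tr\big(A\,\nabla^2\psi(x)\big)\le\Lambda|\nabla\psi(x)|
\quad\text{for some admissible }A.
\]
Then $u\equiv0$.
\end{lma}

\begin{proof}
Otherwise $\{u=0\}$ has a boundary point. Near it, choose $z$ with $u(z)>0$ such that
$\rho=d(z,\{u=0\})$ is less than half the injectivity radius at $z$. Then
$r=d(z,\cdot)$ is smooth on the annulus $\Omega=\{\rho/2\le r\le2\rho\}$. For
$\delta,\kappa>0$ the function $\psi=\delta(e^{-\kappa r}-e^{-\kappa\rho})$ satisfies
\[
\nabla^2\psi=|\nabla\psi|\,(\kappa\,\nabla r\otimes\nabla r-\nabla^2r),
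\qquad \nabla\psi\neq0 .
\]
Fix $\kappa$ with $\lambda\kappa>\Lambda+2n\max_\Omega\|\nabla^2r\|$. Then
$\tr(A\nabla^2\psi)>\Lambda|\nabla\psi|$ on $\Omega$ for every admissible $A$. Next
fix $\delta$ so small that $\|\nabla^2\psi\|\le1$ on $\Omega$ and $\psi<u$ on
$\{r=\rho/2\}$. On $\{r=2\rho\}$ we have $\psi<0\le u$, while $u=\psi=0$ at some point
of $\{r=\rho\}$. So $u-\psi$ attains its minimum over $\Omega$ at an interior point.
This contradicts the hypothesis.
\end{proof}

\section{The splitting theorem}\label{s:split}

For a unit vector $v$ put
\[
A_v=\alpha I+\beta\,Jv\otimes Jv,\qquad\text{so that}\qquad \cC(v)=\tr(A_vR_v).
\]
The eigenvalues of $A_v$ are $\alpha$ and $\alpha+\beta$, and its trace is $1$, so it
is admissible. For unit vectors $v,w$ and a symmetric endomorphism $H$,
\begin{equation}\label{even}
\tr\big((A_v-A_w)H\big)=\beta\,\langle HJ(v+w),J(v-w)\rangle
\le2|\beta|\,\|H\|\,|v+w|.
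\end{equation}

Write $d_y=d(y,\cdot)$. This function is smooth outside $\{y\}\cup\Cut(y)$. Recall
that $x\notin\Cut(y)$ if a minimizing geodesic between $x$ and $y$ remains minimizing
when it is extended past one of its endpoints. A \emph{ray} is a minimizing geodesic
defined on $[0,\infty)$, and a \emph{line} is one defined on $\R$.

\begin{lma}\label{comp}
Suppose that $\cC\ge0$ on $M$, and let $x\ne y$.
\begin{enumerate}
\item[(a)] If $x\notin\Cut(y)$, then $\tr(A_{\nabla d_y}\nabla^2d_y)\le1/d_y$ at $x$.
\item[(b)] If $x$ and $y$ lie on a line, then $\nabla^2d_y\le I/d_y$ at $x$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) Let $c$ be a geodesic with $c(0)=y$. Before the cut point,
$H(s)=\nabla^2d_y(c(s))$ satisfies the Riccati equation $H'+H^2+R_{c'}=0$. Since
$\nabla J=0$, the endomorphism $A=A_{c'}$ is parallel along $c$. Hence $m=\tr(AH)$
satisfies
\begin{equation}\label{riccati}
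m'=-\tr(AH^2)-\cC(c')\le-\tr(AH^2)\le-m^2.
\end{equation}
The last step holds because $\tr(AH^2)-m^2=\tr(A(H-mI)^2)\ge0$. Thus $m$ is
non-increasing, and $(1/m)'\ge1$ wherever $m\ne0$. If $m(s)>0$, then $m>0$ on
$(0,s]$, and so $1/m(s)\ge s$. This proves (a).

(b) Let $\gamma$ be the line. Apply the above to the ray of $\gamma$ starting at
$\gamma(-t)$: for $s>-t$ put $H_t(s)=\nabla^2d_{\gamma(-t)}(\gamma(s))$ and
$m_t=\tr(A_{\gamma'}H_t)$. We have $m_t\ge0$, since otherwise $1/m_t$ would be negative
for all large $s$ while having derivative at least $1$. Integrating \eqref{riccati}
and using (a) gives, for $s_0>-t$,
\[
\lambda\int_{s_0}^\infty\tr(H_t^2)\,ds\le m_t(s_0)\le\frac1{t+s_0}.
\]
So $H_t\to0$ in $L^2$ on each bounded interval as $t\to\infty$. In a parallel frame,
it follows that $R_{\gamma'}=-H_t'-H_t^2$ tends to $0$ as a distribution. As it does
not depend on $t$, we get $R_{\gamma'}\equiv0$. The Jacobi fields along $\gamma$ are
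therefore those of Euclidean space, and
$\nabla^2d_y=(I-\gamma'\otimes\gamma')/d_y$ at $x$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{CLZ}}]\label{split}
If a complete K\"ahler manifold $M$ with $\cC\ge0$ contains a line, then it has a
parallel unit vector field and splits off a factor $\R$ isometrically.
\end{thm}

\begin{proof}
Let $\gamma$ be the line, and let
$b_\pm=\lim_{t\to\infty}(d_{\gamma(\pm t)}-t)$ be its Busemann functions. By the
triangle inequality they are $1$-Lipschitz, and $u=b_++b_-$ is non-negative and
vanishes on $\gamma$.

\smallskip\noindent\emph{Step 1: support functions.}
Fix $x\in M$. For a suitable sequence $t_i\to\infty$, minimizing geodesics from $x$
to $\gamma(\pm t_i)$ converge to rays $\sigma_\pm$ from $x$, and these satisfy
$b_\pm(\sigma_\pm(t))=b_\pm(x)-t$. Since $b_\pm$ is $1$-Lipschitz, for each $t>0$ we
have
\[
f_\pm^t:=b_\pm(x)-t+d_{\sigma_\pm(t)}\ \ge\ b_\pm,\qquad\text{with equality at }x.
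\]
The function $f^t_\pm$ is smooth near $x$. Its gradient at $x$ is the unit vector
$v_\pm=-\sigma_\pm'(0)$, which does not depend on $t$. Put
$H_\pm^t=\nabla^2f_\pm^t(x)$. For every compact set $\Omega$ there is $B>0$ such that
\begin{equation}\label{support}
\tr(A_{v_\pm}H_\pm^t)\le1/t\quad\text{and}\quad H_\pm^t\le BI
\qquad\text{for }x\in\Omega,\ t\ge1 .
\end{equation}
The first inequality is Lemma~\ref{comp}(a). For the second, fix $\tau\in(0,1)$
smaller than the injectivity radius at every point of $\Omega$. By the triangle
inequality $f_\pm^t\le f_\pm^\tau$, with equality at $x$, so $H_\pm^t\le H_\pm^\tau$.
Finally $H_\pm^\tau$ is uniformly bounded, because $d$ is smooth near the compact set
$\{(x,y):x\in\Omega,\ d(x,y)=\tau\}$.

\smallskip\noindent\emph{Step 2: $u\equiv0$.}
Suppose that $\psi$ touches $u$ at $x\in\Omega$ and $\|\nabla^2\psi(x)\|\le1$. Let
$t\ge1$. Then $f_+^t+f_-^t-\psi$ also has a local minimum at $x$, so at $x$
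\[
\nabla\psi=v_++v_-,\qquad\nabla^2\psi\le H_+^t+H_-^t .
\]
In particular $H_-^t\ge\nabla^2\psi-H_+^t\ge-(B+1)I$, so $\|H_-^t\|\le B+1$. By
\eqref{even} and \eqref{support},
\begin{equation}\label{key}
\begin{split}
\tr(A_{v_+}\nabla^2\psi)
&\le\tr(A_{v_+}H_+^t)+\tr(A_{v_-}H_-^t)+\tr\big((A_{v_+}-A_{v_-})H_-^t\big)\\
&\le\frac2t+2|\beta|(B+1)\,|\nabla\psi| .
\end{split}
\end{equation}
Let $t\to\infty$. Lemma~\ref{hopf}, with $\Lambda=2|\beta|(B+1)$, gives $u\equiv0$.

\smallskip\noindent\emph{Step 3: $b_+$ is affine.}
Since $b_-=-b_+$, the two rays from any point $x$ satisfy
\[
d(\sigma_-(s),\sigma_+(t))\ge b_+(\sigma_-(s))-b_+(\sigma_+(t))=s+t .
\]
So together they form a line, and Lemma~\ref{comp}(b) gives $H_\pm^t\le I/t$.

It follows that $b_\pm$ is concave along every geodesic $c$. Indeed, otherwise
$b_\pm(c(s))-as-\varepsilon s^2$ would have a local minimum at some $s_0$, for some
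$a\in\R$ and $\varepsilon>0$. The support functions at $x=c(s_0)$ would then give
$2\varepsilon\le(f^t_\pm\circ c)''(s_0)\le1/t$ for all $t$, which is absurd.

Thus $b_+=-b_-$ is affine along every geodesic. As $f_+^1-b_+$ has a minimum at $x$,
we get $b_+(\exp_xw)=b_+(x)+\langle v_+,w\rangle$ for all $w\in T_xM$. Hence $b_+$ is
smooth, $|\nabla b_+|=1$ and $\nabla^2b_+=0$. The flow of the parallel field
$\nabla b_+$ gives an isometry $b_+^{-1}(0)\times\R\to M$.
\end{proof}

\section{The structure theorem}\label{s:structure}

We begin with Berger's averaging formula. Let $e_1,\dots,e_n$ be a unitary basis of
$T_x^{1,0}M$, and let $\Sigma$ be the span of $e_1,\dots,e_p$, where $1\le p\le n$.
Write $\cC(\Sigma)$ for the mean of $\cC$ over the unit sphere of $\Sigma$. On this
sphere, $Z^i\bar Z^j$ has mean $\delta_{ij}/p$, and $Z^i\bar Z^jZ^k\bar Z^l$ has mean
$(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(p(p+1))$. Therefore
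\begin{equation}\label{avg}
p\,\cC(\Sigma)=\sum_{j=1}^na_j\sum_{i=1}^pR_{i\bar ij\bar j},
\qquad
a_j=\begin{cases}\alpha+\dfrac{2\beta}{p+1},&j\le p,\\[2mm] \alpha,&j>p.\end{cases}
\end{equation}
Each $a_j$ lies between $\alpha$ and $\alpha+\beta$. So there is an admissible $A$,
with eigenvalues $a_j$, such that every smooth real function $f$ satisfies
\begin{equation}\label{L}
L_\Sigma f:=\sum_{j=1}^na_jf_{j\bar j}=\tfrac12\tr(A\nabla^2f)\qquad\text{at }x.
\end{equation}

\begin{prop}\label{factor}
Let $(X,g)$ be a compact non-flat K\"ahler manifold with irreducible holonomy.
Suppose that $\cC\ge0$ and $\beta\ne0$. Then $X$ has a K\"ahler metric of positive
scalar curvature, $K_X$ is not pseudo-effective, and $h^{2,0}(X)=0$.
\end{prop}

\begin{proof}
Let $S=\sum_{i,j}R_{i\bar ij\bar j}$ be the scalar curvature.

\smallskip\noindent\emph{Step 1: $S\ge0$, and $R=0$ wherever $S=0$.}
Formula \eqref{avg} with $p=n$ shows that $S\ge0$. It also shows that, at a point
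where $S=0$, the non-negative function $\cC$ has mean zero and so vanishes. At such a
point
\begin{equation}\label{quartic}
\alpha|Z|^2\Ric(Z,\bar Z)+\beta R(Z,\bar Z,Z,\bar Z)=0
\qquad\text{for all $(1,0)$-vectors }Z .
\end{equation}
Applying $\sum_i\partial^2/\partial Z^i\partial\bar Z^i$ to this polynomial gives
\[
\big((n+2)\alpha+4\beta\big)\Ric(Z,\bar Z)=-\alpha S|Z|^2=0 .
\]
If $n\ge2$, the coefficient is at least $4(\alpha+\beta)>0$, so $\Ric=0$. If $n=1$,
then $\Ric=Sg=0$ as well. Since $\beta\ne0$, \eqref{quartic} now says that the
holomorphic sectional curvature vanishes at the point, so $R=0$ there. As $X$ is not
flat, it follows that the mean value $\bar S$ of $S$ is positive.

\smallskip\noindent\emph{Step 2: positive scalar curvature.}
Let $\Box=g^{i\bar j}\partial_i\partial_{\bar j}$. By solving the Poisson equation
twice, find a smooth real function $\varphi$ with $\Box^2\varphi=S-\bar S$. For small
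$t$, let $S_t$ be the scalar curvature of the K\"ahler metric
$g_{i\bar j}+t\varphi_{i\bar j}$. Differentiating the formula
$S=-g^{i\bar j}\partial_i\partial_{\bar j}\log\det g$ gives, uniformly on $X$,
\[
S_t=S+t\dot S+O(t^2),\qquad
\dot S=-\Box^2\varphi-\sum_{i,j}R_{i\bar j}\varphi_{j\bar i}.
\]
By Step 1, $\dot S=\bar S>0$ on $\{S=0\}$. So $S$ has a positive lower bound outside
the open set $U=\{\dot S>\bar S/2\}$, while $S_t\ge t\bar S/2+O(t^2)$ on $U$. Hence
$S_t>0$ on $X$ for small $t>0$.

Let $\omega$ be the K\"ahler form of $g$. Then $c_1(K_X)\cdot[\omega]^{n-1}$ is a
negative multiple of $\bar S$. So $c_1(K_X)$ contains no closed positive current,
that is, $K_X$ is not pseudo-effective.

\smallskip\noindent\emph{Step 3: $h^{2,0}=0$.}
Suppose that $\xi\not\equiv0$ is a holomorphic $2$-form. Let $\eta=\xi^\ell$ be its
highest exterior power that is not identically zero, and put $p=2\ell$. At each point
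$\xi$ has rank at most $p$, so $\eta$ is a multiple (possibly zero) of
$e^1\wedge\dots\wedge e^p$ for some unitary coframe. In the dual frame the Bochner
formula reads
\begin{equation}\label{bochner}
(|\eta|^2)_{j\bar j}=|\nabla_{e_j}\eta|^2+|\eta|^2\sum_{i=1}^pR_{i\bar ij\bar j}.
\end{equation}
Multiply by $a_j$ and sum over $j$. By \eqref{avg}, and since
$\nabla_{\bar e_j}\eta=0$,
\[
L_\Sigma|\eta|^2\ge\lambda|\nabla\eta|^2\geq 0 .
\]
If $\psi$ touches $u=\max|\eta|^2-|\eta|^2$ at a point, then
$\nabla^2\psi\le-\nabla^2|\eta|^2$ there. So by \eqref{L}, Lemma~\ref{hopf} applies
with $\Lambda=0$. Thus $|\eta|$ is a non-zero constant, and the last display gives
$\nabla\eta=0$.

The kernel of $\eta$ is now a parallel subbundle of $T^{1,0}X$ of rank $n-p<n$.
Irreducibility forces $p=n$. Summing \eqref{bochner} over $j$ then gives $S\equiv0$,
which contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
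Write the de Rham decomposition as $\tilde M=\C^k\times N$ with $N=\prod_jX_j$. The
factors of a K\"ahler product inherit the condition $\cC\ge0$, and $N$ has no
non-zero parallel vector field.

We show that $N$ is compact, as in \cite{CG}. Deck transformations preserve the span
of the parallel vector fields and its orthogonal complement. So they act on
$\C^k\times N$ as products of isometries. Since $M$ is compact, every point of $N$ can
therefore be moved into a fixed compact set by an isometry of $N$. If $N$ were not
compact, it would contain minimizing geodesics of lengths tending to infinity. After
their midpoints are moved into that compact set, a subsequence converges to a line.
Theorem~\ref{split} would then give a parallel unit vector field on $N$, a
contradiction.

So each $X_j$ is compact, simply connected and non-flat, with irreducible holonomy.
Proposition~\ref{factor} and Kodaira's theorem give all the remaining assertions.
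\end{proof}

\section{Complement: quasi-positive curvature}\label{s:quasi}

Lemma~\ref{hopf} also replaces the conformal deformation in the vanishing theorem of
\cite{CLZ}. As there, we use Ni's comass method \cite{Ni} and an argument of
Kobayashi \cite{Kob}.

\begin{thm}[{\cite[Theorem 1.3]{CLZ}}]
Let $M$ be a compact K\"ahler manifold with $\cC\ge0$, where $\alpha>0$ and
$\alpha+\beta>0$. Suppose that $\cC>0$ on all unit vectors at some point $x_0$. Then
$h^{p,0}(M)=0$ for $1\le p\le n$, and $M$ is projective and simply connected.
\end{thm}

\begin{proof}
Let $\xi$ be a holomorphic $p$-form. Let $F(x)$ be the maximum of
$|\xi(e_1,\dots,e_p)|^2$ over unitary frames at $x$; this is a continuous function.
Given $x$, take a maximizing frame and holomorphic normal coordinates with
$\partial_i=e_i$ at $x$. Put
\[
w=\xi(\partial_1,\dots,\partial_p),\qquad D=\det(g_{i\bar j})_{i,j\le p},\qquad
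f=|w|^2/D .
\]
Then $f\le F$ near $x$, with equality at $x$. The function $w$ is holomorphic, and at
$x$ we have $D=1$, $dD=0$ and $D_{j\bar j}=-\sum_{i\le p}R_{i\bar ij\bar j}$. So
\eqref{avg} gives
\begin{equation}\label{comass}
L_\Sigma f=\sum_ja_j|\partial_jw|^2+p\,F(x)\,\cC(\Sigma)\ge0\qquad\text{at }x .
\end{equation}
If $\psi$ touches $\max F-F$ at $x$, then $\nabla^2\psi\le-\nabla^2f$ there. Hence
Lemma~\ref{hopf} applies with $\Lambda=0$, and $F$ is constant. Now $f$ has a local
maximum at $x$, so $L_\Sigma f\le0$ there. Taking $x=x_0$ in \eqref{comass} gives
$F=0$, that is, $\xi=0$. In particular $M$ is projective, by Kodaira's theorem.

The proof above that $N$ is compact did not use $\beta\ne0$, and positivity at $x_0$
excludes a flat factor. So $\tilde M$ is compact, and the vanishing just proved
applies to it too. The holomorphic Euler characteristic is multiplicative in finite
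unramified covers, by Hirzebruch--Riemann--Roch. Therefore
$1=\chi(\tilde M,\mathcal O)=|\pi_1(M)|\,\chi(M,\mathcal O)=|\pi_1(M)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} L. Andersson, G. J. Galloway and R. Howard, \emph{A strong maximum
principle for weak solutions of quasi-linear elliptic equations with applications to
Lorentzian and Riemannian geometry}, Comm. Pure Appl. Math. 51 (1998), 581--624.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an
application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CDP} F. Campana, J.-P. Demailly and T. Peternell, \emph{Rationally connected
manifolds and semipositivity of the Ricci curvature}, in Recent advances in algebraic
geometry, London Math. Soc. Lecture Note Ser. 417, Cambridge Univ. Press, 2015,
71--91.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of
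nonnegative Ricci curvature}, J. Differential Geometry 6 (1971), 119--128.

\bibitem{CLT} J. Chu, M.-C. Lee and L.-F. Tam, \emph{K\"ahler manifolds and mixed
curvature}, Trans. Amer. Math. Soc. 375 (2022), 7925--7944.

\bibitem{CLZ} J. Chu, M.-C. Lee and J. Zhu, \emph{On K\"ahler manifolds with
non-negative mixed curvature}, arXiv:2408.14043. (Numbering refers to the arXiv
version.)

\bibitem{Es} J.-H. Eschenburg, \emph{Maximum principle for hypersurfaces},
Manuscripta Math. 64 (1989), 55--75.

\bibitem{EH} J.-H. Eschenburg and E. Heintze, \emph{An elementary proof of the
Cheeger--Gromoll splitting theorem}, Ann. Global Anal. Geom. 2 (1984), 141--151.

\bibitem{Kob} S. Kobayashi, \emph{On compact K\"ahler manifolds with positive definite
Ricci tensor}, Ann. of Math. (2) 74 (1961), 570--574.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry},
Vol.~II, Interscience, New York, 1969.

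\bibitem{Kod} K. Kodaira, \emph{On K\"ahler varieties of restricted type}, Ann. of
Math. (2) 60 (1954), 28--48.

\bibitem{Ma} S. Matsumura, \emph{Fundamental groups of compact K\"ahler manifolds with
semi-positive holomorphic sectional curvature}, arXiv:2502.00367.

\bibitem{Ni} L. Ni, \emph{The fundamental group, rational connectedness and the
positivity of K\"ahler manifolds}, J. Reine Angew. Math. 774 (2021), 267--299.

\bibitem{NZ} L. Ni and F. Zheng, \emph{Comparison and vanishing theorems for K\"ahler
manifolds}, Calc. Var. Partial Differential Equations 57 (2018), Paper No.~151.

\bibitem{Ta} K. Tang, \emph{Quasi-positive mixed curvature, vanishing theorems, and
rational connectedness}, arXiv:2405.03895.

\bibitem{Wa} X. Wang, \emph{Disjoint divisors and splitting rigidity under nonnegative
orthogonal Ricci curvature}, arXiv:2611.27864.

\bibitem{ZZ} S. Zhang and X. Zhang, \emph{Compact K\"ahler manifolds with partially
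semi-positive curvature}, arXiv:2504.13155.

\end{thebibliography}

\end{document}
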